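\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\im}{\mathsf{i}}
\newcommand{\Real}{\operatorname{\mathsf{Re}}}
\newcommand{\Imag}{\operatorname{\mathsf{Im}}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{A short construction of the Airy wanderer line ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In (arXiv:2408.08445) Dimitrov constructed determinantal point processes for the infinite-parameter Airy kernels of Borodin and P\'ech\'e, and lifted a large class of them to line ensembles with the Brownian Gibbs property. We give a short proof of these results in their full generality. It uses a single sequence of finite systems of non-intersecting Brownian bridges, whose kernels differ from the limiting one only in the choice of one meromorphic function. One-point tightness of all the curves follows from the mean and variance of an exponential sum.
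\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{Section1}

\subsection{Introduction}\label{Section1.1}
The {\em Airy line ensemble} is an ordered sequence of random continuous curves on $\mathbb{R}$ that describes the edge of many models in the Kardar-Parisi-Zhang universality class. Its values at finitely many times form a determinantal point process with the {\em extended Airy kernel} \cite{PS02}. After a parabolic shift and a rescaling, its curves look locally like Brownian bridges conditioned to avoid each other. This is the {\em Brownian Gibbs property} of Corwin and Hammond \cite{CH14}.

Borodin and P\'ech\'e \cite{BP08} deformed the extended Airy kernel by inserting a rational function into its double contour integral, and they proposed an extension with infinitely many parameters. Some of the finite-parameter kernels were derived from Brownian bridges with outliers in \cite{AFM10}, and the corresponding line ensembles were built in \cite[Proposition 3.12]{CH14}. The general case is due to Dimitrov \cite{Dim24}. He gave a precise definition of the kernel and constructed the point processes for all parameters. When the inserted function has no essential singularity at the origin, he also constructed the {\em Airy wanderer line ensembles}. These have since been studied in \cite{Dim25} and \cite{CDDF26}.

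The proof in \cite{Dim24} has three stages. The point processes come from a steepest descent analysis of Schur processes. Their particles are then shown not to escape to $\pm\infty$, using Fredholm expansions, a coupling based on the RSK correspondence and Greene's theorem, and tail asymptotics for the Airy point process. Finally, continuous curves are obtained from the ensembles of \cite{AFM10, CH14} through three more limits and a translation of the parameters.

In this paper we replace the three stages by one limit of an elementary Brownian model. Beyond textbook facts, we use the Karlin-McGregor formula, the Eynard-Mehta theorem, and the model-independent convergence theorem of \cite{CH14} that is also used in \cite{Dim24}. We do not assume that any special case of the wanderer ensembles exists, not even the Airy line ensemble.

\subsection{Main results}\label{Section1.2}
We first introduce the parameters and the kernel, in the notation of \cite{Dim24}.

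\begin{definition}\label{DefPar}
Let $c^+, c^- \geq 0$, and let $\{a_i^{\pm}\}_{i \geq 1}$, $\{b_i^{\pm}\}_{i \geq 1}$ be four non-increasing summable sequences in $[0,\infty)$. We write $J_a^{\pm}, J_b^{\pm} \in \mathbb{Z}_{\geq 0} \cup \{\infty\}$ for their numbers of positive terms, and set
\[
\Phi(z) = e^{c^+ z + c^-/z} \prod_{i=1}^{\infty} \frac{(1 + b_i^+ z)(1 + b_i^-/z)}{(1 - a_i^+ z)(1 - a_i^-/z)}.
\]
If $a_1^- + b_1^- + c^- > 0$ we put $\underline{a} = \underline{b} = 0$. Otherwise we put $\underline{a} = 1/a_1^+$ and $\underline{b} = -1/b_1^+$, with $1/0 = \infty$. Thus $\Phi$ is holomorphic off $[\underline{a}, \infty)$ and $1/\Phi$ is holomorphic off $(-\infty, \underline{b}]$.
\end{definition}

\begin{definition}\label{DefKer}
For $\alpha, \beta \in \mathbb{R}$ let $\Gamma_{\alpha}^+ = \{\alpha + r e^{\pm \pi \im/4} : r \geq 0\}$ and $\Gamma_{\beta}^- = \{\beta + r e^{\pm 3\pi \im/4} : r \geq 0\}$. If $\alpha < \beta$, let $\gamma_{\alpha,\beta}$ be the vertical segment joining the two points where these contours cross, and otherwise let $\gamma_{\alpha,\beta} = \emptyset$. All contours in the paper are oriented upwards. For $t_1, x_1, t_2, x_2 \in \mathbb{R}$ choose $\alpha < \underline{a} - t_1$ and $\beta > \underline{b} - t_2$, and define
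\begin{equation}\label{Kabc}
\begin{split}
K_{a,b,c}(t_1,x_1;t_2,x_2) = {}& \frac{1}{2\pi\im} \int_{\gamma_{\alpha + t_1, \beta + t_2}} e^{(t_2 - t_1)w^2 + (t_1^2 - t_2^2 + x_2 - x_1)w + x_1t_1 - x_2t_2 + (t_2^3 - t_1^3)/3}\, dw \\
& - \frac{{\bf 1}\{t_2 > t_1\}}{\sqrt{4\pi(t_2 - t_1)}}\, e^{-\frac{(x_2 - x_1)^2}{4(t_2 - t_1)} - \frac{(t_2 - t_1)(x_2 + x_1)}{2} + \frac{(t_2 - t_1)^3}{12}} \\
& + \frac{1}{(2\pi\im)^2} \int_{\Gamma_{\alpha}^+} dz \int_{\Gamma_{\beta}^-} dw\, \frac{e^{z^3/3 - x_1 z - w^3/3 + x_2 w}}{z + t_1 - w - t_2} \cdot \frac{\Phi(z + t_1)}{\Phi(w + t_2)}.
\end{split}
\end{equation}
\end{definition}

The next three statements are Lemma 1.4, Theorem 1.5, and Theorems 1.8 and 1.10 (combined) of \cite{Dim24}. For a finite set $\mathcal{A} \subset \mathbb{R}$ we denote by $\mu_{\mathcal{A}} \times \lambda$ the product of the counting measure on $\mathcal{A}$ and the Lebesgue measure. The remaining terminology is recalled in Section \ref{Section2}.

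\begin{lemma}\label{WellDef}
The integrals in (\ref{Kabc}) converge absolutely. The kernel $K_{a,b,c}$ is the same for all allowed $\alpha, \beta$, and it is continuous in $(x_1,x_2)$.
\end{lemma}

\begin{theorem}\label{T1}
For all parameters as in Definition \ref{DefPar} and every finite $\mathcal{A} \subset \mathbb{R}$, there is a determinantal point process on $\mathbb{R}^2$ with correlation kernel $K_{a,b,c}$ and reference measure $\mu_{\mathcal{A}} \times \lambda$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that the parameters in Definition \ref{DefPar} satisfy
\begin{equation}\label{Fin}
c^- = 0 \quad \mbox{and} \quad J_a^- + J_b^- < \infty.
\end{equation}
Then there is a line ensemble $\mathcal{L}^{a,b,c} = \{\mathcal{L}_i^{a,b,c}\}_{i \geq 1}$ on $\mathbb{R}$ with the Brownian Gibbs property, such that the processes $Y_i(t) = \sqrt{2}\, \mathcal{L}^{a,b,c}_i(t) + t^2$ satisfy the following.
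\begin{enumerate}
\item $Y_i(t,\omega) > Y_{i+1}(t,\omega)$ for all $i \geq 1$, $t \in \mathbb{R}$ and all outcomes $\omega$.
\item For every finite $\mathcal{A} \subset \mathbb{R}$, the point process $\sum_{t \in \mathcal{A}} \sum_{i \geq 1} \delta_{(t, Y_i(t))}$ is determinantal with correlation kernel $K_{a,b,c}$ and reference measure $\mu_{\mathcal{A}} \times \lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{Dim24} also yields a limit theorem for Schur processes, which we do not recover. Like that paper, we make no claim about line ensembles when (\ref{Fin}) fails.
\end{remark}

\subsection{Key ideas and paper outline}\label{Section1.3}
After a change of variables, $K_{a,b,c}$ becomes a kernel $K^F$ that is built from the single function $F(z) = e^{z^3/3}\Phi(z)$. Our first observation is that the same expression $K^F$ is {\em exactly} the kernel of a finite Brownian Gibbsian line ensemble when $F$ is a Gaussian times a rational function whose zeros lie to the left of its poles. The zeros govern the starting points of the curves and the poles govern their endpoints. We prove this in Section \ref{Section3}, after collecting general facts in Section \ref{Section2}. Since
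\[
e^{-nz^2/2 - n^2 z}(1 - z/n)^{-n^3} \longrightarrow e^{z^3/3},
\]
the cubic factor is a limit of functions of this type, and so is $e^{z^3/3}\Phi(z)$. Kernel convergence then amounts to dominated convergence on the fixed contours of Definition \ref{DefKer}. This gives Lemma \ref{WellDef} and Theorem \ref{T1} in Section \ref{Section4}.

For Theorem \ref{T2} one must keep each curve from escaping to $\pm \infty$, and \cite[Section 1.3]{Dim24} identifies the lower bound as the delicate one. Our second observation is that both bounds can be read off from $S(u) = \sum_i e^{uX_i(t)}$, where $X_i$ are the curves. In the limit, $S(u)$ has finite mean for small $u > 0$, which bounds the top curve from above. As $u \downarrow 0$ this mean grows like $u^{-3/2}$, while the standard deviation is $O(u^{-1/2})$. So $S(u)$ is large with high probability, and no fixed number of curves can account for its size. This argument is given in Section \ref{Section5}, and Theorem \ref{T2} is deduced in Section \ref{Section6}.

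Several ingredients have antecedents. The general route, from kernel convergence and one-point tightness to the theorem of \cite{CH14}, is that of \cite{Dim24}. The starting points of our finite model follow the generalized Wishart law of \cite{BP08}. Its fixed-time marginals are biorthogonal ensembles of the kind studied in \cite{CKW15} and \cite{CC24}, and our biorthogonal functions are those of \cite[Theorem 1.2]{CC24}. A positive-temperature relative is the polymer with boundary sources of \cite{BCFV15}, whose Borodin-P\'ech\'e one-point limit was found in \cite{TV20}. Moments of exponential sums were computed for the Airy point process in \cite{Oko02}, and nested contour formulas like (\ref{Moments}) are familiar from \cite{BC14}. What we add is the use of this model, and of these two moments, to construct the wanderer ensembles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
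\section{Point processes and line ensembles}\label{Section2}
In Section \ref{Section2.1} we prove two routine facts about convergence of point processes; versions of both appear in \cite[Section 2]{Dim24}. In Section \ref{Section2.2} we state the results that we quote.

\subsection{Convergence of point processes}\label{Section2.1}
Fix a finite $\mathcal{A} \subset \mathbb{R}$ and let $E = \mathcal{A} \times \mathbb{R}$. A point process on $E$ is {\em determinantal} with a locally bounded kernel $K$ if, for each $k$, its $k$-th factorial moment measure has density $\det[K(e_i,e_j)]_{i,j=1}^k$ with respect to $(\mu_{\mathcal{A}} \times \lambda)^k$. Weak convergence of point processes refers to the vague topology.

\begin{lemma}\label{PPConv}
Let $M^n$ be determinantal point processes on $E$ whose kernels converge locally uniformly to a locally bounded kernel $K$. Then $M^n$ converges weakly to a determinantal point process $M$ with kernel $K$, and $M$ is almost surely simple.
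\end{lemma}
\begin{proof}
For compact $B \subset E$, Hadamard's inequality bounds the $k$-th factorial moment of $M^n(B)$ by $C_B^k k^{k/2}$ for all large $n$. Hence $\{M^n\}$ is tight and every moment of $M^n(B)$ is bounded. For $f \in C_c(E^k)$, the sum of $f$ over $k$-tuples of distinct particles is a vaguely continuous function of the configuration, and it is uniformly integrable along $M^n$. So every subsequential limit $M$ is determinantal with kernel $K$. By the same bound, for $f \in C_c(E)$ with $0 \leq f \leq 1$ the expansion of $\mathbb{E} \prod_{e \in M}(1 - f(e))$ in factorial moment measures converges absolutely. Thus $K$ determines the Laplace functional of $M$, and with it the law. Finally, the second factorial moment measure does not charge the diagonal, so $M$ is simple.
\end{proof}

\begin{lemma}\label{OrdConv}
In Lemma \ref{PPConv}, suppose that $M^n = \sum_{t \in \mathcal{A}} \sum_{i=1}^{N_n} \delta_{(t,X_i^n(t))}$ with $N_n \to \infty$ and $X_1^n(t) \geq X_2^n(t) \geq \cdots$. Suppose also that each sequence $\{X_i^n(t)\}_n$ is tight. Then $(X_i^n(t))_{i \geq 1, t \in \mathcal{A}}$ converges in the finite-dimensional sense to an array $(X_i(t))$ such that $X_1(t) > X_2(t) > \cdots$ almost surely, and $\sum_{t,i} \delta_{(t,X_i(t))}$ has the law of $M$.
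\end{lemma}
\begin{proof}
Every subsequence has a further one along which $(X^n, M^n)$ converges in law to some $(X,M)$. By Skorohod's theorem we may take the convergence to be almost sure. We have $X_i(t) \to -\infty$ as $i \to \infty$, since otherwise the mass of some compact set under $M^n$ would tend to infinity. So for $f \in C_c(E)$ there is a $k$ such that, for large $n$, only indices $i < k$ contribute to $\int f\, dM^n$. Passing to the limit gives $M = \sum_{t,i} \delta_{(t,X_i(t))}$. Thus $X_i(t)$ is the $i$-th highest particle of $M$ at time $t$. This determines the law of $X$, and the ordering is strict because $M$ is simple.
\end{proof}

\subsection{Quoted results}\label{Section2.2}
Let $W_N = \{\xi \in \mathbb{R}^N : \xi_1 > \cdots > \xi_N\}$ and $g_t(x) = (4\pi t)^{-1/2} e^{-x^2/4t}$. Consider $N$ independent Brownian motions with transition density $g$, killed on leaving $W_N$. The {\em Karlin-McGregor formula} \cite{KM59} says that their transition density is $\det[g_t(\xi'_l - \xi_k)]_{k,l=1}^N$. We also use {\em Andr\'eief's identity} $\int_{W_N} \det[f_i(\xi_k)] \det[\tilde{f}_j(\xi_k)]\, d\xi = \det[\int_{\mathbb{R}} f_i \tilde{f}_j]$, and the following case of the {\em Eynard-Mehta theorem}.

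\begin{proposition}[{\cite{EM98}, \cite[Section 2.3]{Joh06}}]\label{EM}
Let $\mathcal{A} = \{t_1 < \cdots < t_m\}$, and let $\phi_j, \psi_j$ for $1 \leq j \leq N$ be functions on $\mathcal{A} \times \mathbb{R}$ such that, for $s < t$ in the first two identities,
\begin{equation}\label{EMhyp}
\phi_j(t,\cdot) = g_{t-s} * \phi_j(s,\cdot), \quad \psi_j(s,\cdot) = g_{t-s} * \psi_j(t,\cdot), \quad \int_{\mathbb{R}} \psi_i(t,x)\phi_j(t,x)\, dx = \delta_{ij},
\end{equation}
with all single and iterated integrals absolutely convergent. If $(\xi^1, \dots, \xi^m) \in W_N^m$ has density
\begin{equation}\label{EMdens}
\det[\phi_j(t_1,\xi^1_k)] \cdot \prod_{r=1}^{m-1} \det[g_{t_{r+1} - t_r}(\xi_l^{r+1} - \xi_k^r)] \cdot \det[\psi_j(t_m,\xi_k^m)],
\end{equation}
then $\sum_{r,k} \delta_{(t_r,\xi_k^r)}$ is determinantal with kernel
\begin{equation}\label{EMker}
-{\bf 1}\{t > s\}\, g_{t-s}(y - x) + \sum_{j=1}^N \psi_j(s,x)\phi_j(t,y).
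\end{equation}
\end{proposition}

A {\em line ensemble} is a finite or infinite sequence of random continuous curves $\mathcal{L}_1, \mathcal{L}_2, \dots$ on an interval. It is {\em non-intersecting} if $\mathcal{L}_1 > \mathcal{L}_2 > \cdots$ everywhere, almost surely. Such an ensemble has the {\em Brownian Gibbs property} \cite[Definition 2.2]{CH14} if the following holds for all $k \leq l$ and $s < t$. Given everything except $\mathcal{L}_k, \dots, \mathcal{L}_l$ on $(s,t)$, these pieces are independent standard Brownian bridges between the given endpoints, conditioned to avoid each other and their neighbors $\mathcal{L}_{k-1}$, $\mathcal{L}_{l+1}$ (when present).

\begin{proposition}[{\cite[Definition 3.3 and Theorem 3.8]{CH14}}]\label{CH}
Let $\mathcal{L}^n$ be non-intersecting line ensembles with the Brownian Gibbs property, with $N_n \to \infty$ curves on $[-T_n,T_n]$, where $T_n \to \infty$. Suppose that for every $k$ and finite $\mathcal{A} \subset \mathbb{R}$ the vector $(\mathcal{L}_i^n(t))_{i \leq k, t \in \mathcal{A}}$ converges in law, and that at each time the $k$ limiting values are almost surely distinct. Then these limits are the finite-dimensional distributions of a non-intersecting line ensemble $\{\mathcal{L}_i\}_{i \geq 1}$ on $\mathbb{R}$ with the Brownian Gibbs property.
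\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A finite Brownian model}\label{Section3}
In Section \ref{Section3.1} we rewrite $K_{a,b,c}$ in terms of one function $F$. In Section \ref{Section3.2} we attach a finite line ensemble to each $F$ in a simple class and identify its kernel. In Section \ref{Section3.3} we compute the two moments needed for tightness.

\subsection{Definition and core notation}\label{Section3.1}
For a function $F$ we write $F_t(z) = e^{-tz^2}F(z)$ and, for given $\alpha, \beta \in \mathbb{R}$,
\begin{equation}\label{KF}
\begin{split}
K^F(s,x;t,y) = {}& \frac{1}{2\pi\im} \int_{\gamma_{\alpha,\beta}} e^{(t-s)w^2 + (y-x)w}\, dw - {\bf 1}\{t > s\}\, g_{t-s}(y-x) \\
& + \frac{1}{(2\pi\im)^2} \int_{\Gamma_{\alpha}^+} dz \int_{\Gamma_{\beta}^-} dw\, \frac{e^{-xz}F_s(z)}{e^{-yw}F_t(w)} \cdot \frac{1}{z - w}.
\end{split}
\end{equation}
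The factor $|z-w|^{-1}$ is locally integrable on $\Gamma_{\alpha}^+ \times \Gamma_{\beta}^-$, because $|z-w|^2 \geq |z - \zeta|^2 + |w - \zeta|^2$ near any common point $\zeta$ of the two contours.

Put $F^{\infty}(z) = e^{z^3/3}\Phi(z)$. Substituting $z \to z - s$ and $w \to w - t$ in the double integral in (\ref{Kabc}) and expanding the exponents, we find term by term that
\begin{equation}\label{Gauge}
K_{a,b,c}(s, x + s^2; t, y + t^2) = \frac{e^{xs + 2s^3/3}}{e^{yt + 2t^3/3}} \cdot K^{F^{\infty}}(s,x;t,y),
\end{equation}
where the contours on the right have $\alpha < \underline{a}$ and $\beta > \underline{b}$. The prefactor cancels from all determinants. So the map $(t,x) \mapsto (t, x + t^2)$ sends a determinantal point process with kernel $K^{F^{\infty}}$ to one with kernel $K_{a,b,c}$.

\begin{definition}\label{DefAdm}
We call $F$ {\em admissible} if
\[
F(z) = e^{-Tz^2 - hz} R(z), \qquad R(z) = \kappa \prod_{j=1}^N \frac{z - q_j}{z - p_j},
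\]
where $T > 0$, $h \in \mathbb{R}$, $\kappa \in \mathbb{R} \setminus \{0\}$ and $q_N < \cdots < q_1 < p_1 < \cdots < p_N$.
\end{definition}

\subsection{Determinantal structure}\label{Section3.2}

\begin{proposition}\label{Model}
For each admissible $F$ there are random continuous curves $X_1 > \cdots > X_N$ on $[-T,T]$ such that $X/\sqrt{2}$ has the Brownian Gibbs property and the following holds. For finite $\mathcal{A} \subset (-T,T)$, the point process $\sum_{t \in \mathcal{A}} \sum_{i} \delta_{(t,X_i(t))}$ is determinantal. Its kernel is continuous in $(x,y)$, and it equals $K^F(s,x;t,y)$ whenever
\begin{equation}\label{Range}
\alpha < p_1, \quad \beta > q_1, \quad x + h + 2(T+s)\alpha > 0, \quad y + h + 2(T+t)\beta > 0.
\end{equation}
\end{proposition}
\begin{proof}
We construct biorthogonal functions in Step 1, the curves in Step 2, and the contour integral in Step 3.

\step{1} The rational function $1/((w - p_j)R(w))$ vanishes at infinity, and its only poles are simple ones at the $q_k$. So it equals $\sum_k c_{jk}/(w - q_k)$ for some real $c_{jk}$. Define
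\begin{align*}
\psi_j(t,x) &= \Res_{z = p_j} e^{-xz}F_t(z) = e^{-(T+t)p_j^2 - (x+h)p_j} \Res_{z = p_j} R(z), \\
\phi_j(-T,y) &= {\bf 1}\{y > -h\} \sum_{k=1}^N c_{jk}\, e^{q_k(y+h)}, \qquad \phi_j(t,\cdot) = g_{T+t} * \phi_j(-T,\cdot) \quad \mbox{for } t > -T.
\end{align*}
Since $\int e^{-wy} g_t(y)\, dy = e^{tw^2}$, the first two identities in (\ref{EMhyp}) hold, and
\begin{equation}\label{Laplace}
\int_{\mathbb{R}} e^{-wy}\phi_j(t,y)\, dy = \frac{1}{(w - p_j)F_t(w)} \qquad \mbox{for } \Real w > q_1.
\end{equation}
Letting $w \to p_i$ in (\ref{Laplace}) gives the third identity in (\ref{EMhyp}). All the integrals converge absolutely because $p_1 > q_1$.

\step{2} Run $N$ independent Brownian motions $X_1, \dots, X_N$ with transition density $g$ on $[-T,T]$, with $X(-T)$ distributed according to Lebesgue measure on $W_N$. Multiply this measure on paths by
\begin{equation}\label{Weight}
\det[\phi_j(-T,X_k(-T))] \cdot {\bf 1}\{X(t) \in W_N \mbox{ for all } t \in [-T,T]\} \cdot \det[\psi_j(T,X_k(T))].
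\end{equation}
As functions of $\xi \in W_N$, the two determinants are constant multiples of ${\bf 1}\{\xi_N > -h\}\det[e^{q_j\xi_k}]$ and $\det[e^{-p_j\xi_k}]$. A nontrivial combination of $N$ distinct real exponentials has at most $N - 1$ real zeros. Hence $\det[e^{q_j\xi_k}]$ and $\det[e^{-p_j\xi_k}]$ do not vanish on the connected set $W_N$, and the weight (\ref{Weight}) never changes sign. By the Karlin-McGregor formula, Andr\'eief's identity and (\ref{EMhyp}), the total mass is $\det[\delta_{ij}] = 1$. So we have defined a probability measure.

The two determinants involve only $X(\pm T)$. Given these values, $X$ consists of independent Brownian bridges conditioned not to intersect, so $X/\sqrt{2}$ has the Brownian Gibbs property. The same two formulas show that $(X(t_1), \dots, X(t_m))$ has density (\ref{EMdens}). By Proposition \ref{EM} the point process is determinantal with the kernel (\ref{EMker}), which is continuous in $(x,y)$.

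\step{3} Assume (\ref{Range}). For large $w = \beta - \sigma + \im v$ with $0 \leq \sigma \leq |v|$ we have
\[
|e^{yw}/F_t(w)| \leq C \exp\big( -(T+t)(v^2 - \sigma^2) - (y + h + 2(T+t)\beta)\,\sigma \big),
\]
which decays exponentially in $|w|$. We may therefore invert (\ref{Laplace}) along $\beta + \im\mathbb{R}$ and deform this line to $\Gamma_{\beta}^-$, obtaining
\begin{equation}\label{Inversion}
\phi_j(t,y) = \frac{1}{2\pi\im} \int_{\Gamma_{\beta}^-} \frac{e^{yw}\, dw}{(w - p_j)F_t(w)}.
\end{equation}
Likewise, for large $z = \alpha + \sigma + \im v$ with $|v| \leq \sigma$ we have $|e^{-xz}F_s(z)| \leq C e^{-(x + h + 2(T+s)\alpha)\sigma}$. So for $w \notin \Gamma_{\alpha}^+ \cup \{p_1, \dots, p_N\}$ the residue theorem gives
\[
\sum_{j=1}^N \frac{\psi_j(s,x)}{w - p_j} = \frac{1}{2\pi\im} \int_{\Gamma_{\alpha}^+} \frac{e^{-xz}F_s(z)}{z - w}\, dz + {\bf 1}\{w \mbox{ lies to the right of } \Gamma_{\alpha}^+\}\, e^{-xw}F_s(w).
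\]
Multiply by $e^{yw}/(2\pi\im F_t(w))$ and integrate over $w \in \Gamma_{\beta}^-$. By (\ref{Inversion}) the left side becomes $\sum_j \psi_j(s,x)\phi_j(t,y)$. The first term on the right becomes the double integral in (\ref{KF}), by Fubini's theorem. In the second term we integrate the entire function $e^{(t-s)w^2 + (y-x)w}$ over the part of $\Gamma_{\beta}^-$ to the right of $\Gamma_{\alpha}^+$, and this part can be straightened to $\gamma_{\alpha,\beta}$. Hence (\ref{EMker}) equals (\ref{KF}).
\end{proof}

\subsection{Exponential sums}\label{Section3.3}
For $\theta \in \mathbb{R}$ we let $\Lambda_{\theta} = \{\theta + re^{\pm\pi\im/3} : r \geq 0\}$.

\begin{lemma}\label{MomLem}
Let $X$ be as in Proposition \ref{Model} and fix $t \in (-T,T)$. Suppose that $u > 0$, $q_1 + u < \theta$ and $\theta + u < \theta' < p_1$. Set $S(u) = \sum_{i} e^{uX_i(t)}$ and $H(z) = F_t(z)/F_t(z-u)$. Then
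\begin{equation}\label{Moments}
\mathbb{E}\, S(u) = \frac{1}{2\pi\im u} \int_{\Lambda_{\theta}} H(z)\, dz, \qquad \Var S(u) = \frac{1}{(2\pi\im)^2} \int_{\Lambda_{\theta}} dz \int_{\Lambda_{\theta'}} dz'\, \frac{H(z)H(z')}{(z - z')^2 - u^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $A_{ij}(u) = \int e^{ux}\psi_i(t,x)\phi_j(t,x)\, dx$. This converges absolutely at $u$ and at $2u$, since $p_1 - 2u > q_1$. The first two correlation functions of the kernel (\ref{EMker}) give
\[
\mathbb{E}\, S(u) = \tr A(u), \qquad \Var S(u) = \tr A(2u) - \tr \big(A(u)^2\big).
\]
Both sides of each identity in (\ref{Moments}) are continuous in $u$, so we may assume that neither $u$ nor $2u$ is a difference of two of the $p_i$. Taking $w = p_i - u$ in (\ref{Laplace}), we get
\[
A_{ij}(u) = \frac{\rho_i(u)}{p_i - p_j - u}, \qquad \mbox{where } \rho_i(u) = \Res_{z = p_i} \frac{F_t(z)}{F_t(z - u)},
\]
and similarly for $2u$. To the right of $\Lambda_{\theta}$ the only poles of $H$ are the $p_i$, and $H(z) = O(e^{-2(T+t)u\Real z})$ at infinity. Closing the contour to the right gives $-\sum_i \rho_i(u)/u = \tr A(u)$ for the first expression in (\ref{Moments}).

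In the second expression we close $\Lambda_{\theta'}$ first. The points $z \pm u$ lie to its left, so only the poles $z' = p_j$ contribute. Closing $\Lambda_{\theta}$ as well, we obtain the sum of the residues of
\[
H(z) \sum_{j=1}^N \frac{\rho_j(u)}{(z - p_j)^2 - u^2}
\]
at the points $p_i$ and $p_j \pm u$. The points $p_i$ contribute $-\sum_{i,j} A_{ij}(u)A_{ji}(u) = -\tr(A(u)^2)$. The points $p_j + u$ contribute nothing, as $H(p_j + u) = 0$. Since $\rho_j(u)H(p_j - u) = \rho_j(2u)$, the points $p_j - u$ contribute $-\sum_j \rho_j(2u)/(2u) = \tr A(2u)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of point processes}\label{Section4}
In Section \ref{Section4.1} we approximate $F^{\infty}$ by admissible functions. In Section \ref{Section4.2} we show that the kernels converge, which proves Lemma \ref{WellDef} and Theorem \ref{T1}.

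\subsection{Parameter scaling}\label{Section4.1}
Let $D = \{z \in \mathbb{C} : |\Imag z| \geq \max(1, |z|/2)\}$. Each of the contours $\Gamma_{\alpha}^+$, $\Gamma_{\beta}^-$, $\Lambda_{\theta}$ is contained in $D$ apart from a bounded piece.

\begin{lemma}\label{Approx}
There are admissible functions $F^n$ with $T = n/2$, $h = n^2 - c^+$ and $N \geq n^3$ that have the following properties. Here $q_1^n$ is the largest zero of $F^n$ and $p_1^n$ is its smallest pole.
\begin{enumerate}
\item[(a)] $F^n \to F^{\infty}$ locally uniformly where $\Phi$ is holomorphic, and $1/F^n \to 1/F^{\infty}$ locally uniformly where $1/\Phi$ is holomorphic.
\item[(b)] If $\alpha < \underline{a}$ and $\beta > \underline{b}$, then $\alpha < p_1^n$ and $\beta > q_1^n$ for large $n$. If (\ref{Fin}) holds, there is a compact interval $I$ of positive length, on which $\Phi$ is holomorphic and nonzero, such that $I \subset (q_1^n, p_1^n)$ for large $n$.
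\item[(c)] Uniformly in $n$ and $z \in D$,
\begin{equation}\label{LogDer}
(\log F^n)'(z) = \frac{z^2}{1 - z/n} + O(1) = \frac{z^2 - z|z|^2/n}{|1 - z/n|^2} + O(1).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We first allow repeated zeros and poles. Let $F^n(z) = e^{-nz^2/2 - (n^2 - c^+)z}R_n(z)$, where
\[
R_n(z) = \frac{(1 + z/n^4)^{d_n}}{(1 - z/n)^{n^3}} \Big(1 + \frac{c^-}{nz}\Big)^n \prod_{i=1}^n \frac{(1 + b_i^+ z)(1 + b_i^-/z)}{(1 - a_i^+ z)(1 - a_i^-/z)}
\]
and $d_n = n^3 + \min(n,J_a^+) - \min(n,J_b^+) \in [0, 2n^3]$. This choice makes $R_n(\infty)$ finite and nonzero, so $R_n$ has equally many zeros and poles, at least $n^3$ of each. The zeros lie in $(-\infty,0]$ and the poles in $[0,\infty)$. No point is both, so all zeros are strictly to the left of all poles.

On compact sets $e^{-nz^2/2 - n^2z}(1 - z/n)^{-n^3} = e^{z^3/3 + O(1/n)}$ and $(1 + z/n^4)^{d_n} \to 1$. Together with the summability of the parameters, this gives (a). The origin needs to be considered only when (\ref{Fin}) holds, and then the factors involving $1/z$ do not depend on $n$ for large $n$.

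The first claim in (b) is clear from the location of the zeros and poles. Under (\ref{Fin}) the function $\Phi$ is meromorphic at $0$, and for large $n$ it has the same order there as $R_n$. Choose $\delta > 0$ so that $\Phi$ has no zeros or poles in $0 < |z| \leq 2\delta$. We take $I = [-2\delta,-\delta]$ if $0$ is a pole of $\Phi$, and $I = [\delta, 2\delta]$ otherwise.

For (c), note that $n^3/(n-z) - nz - n^2 = z^2/(1 - z/n)$. The remainder of $(\log F^n)'(z)$ is
\[
c^+ + \frac{d_n/n^4}{1 + z/n^4} - \frac{c^-}{z(z + c^-/n)} + \sum_{i=1}^n \left[ \frac{b_i^+}{1 + b_i^+z} + \frac{a_i^+}{1 - a_i^+z} - \frac{b_i^-}{z(z + b_i^-)} - \frac{a_i^-}{z(z - a_i^-)} \right].
\]
For $z \in D$ and real $v$ we have $|z - v| \geq 1$ and $|1 - vz| \geq |\Imag z|/|z| \geq 1/2$, so this is bounded.

To make $F^n$ admissible, move its zeros slightly to the left and its poles slightly to the right, so that they become distinct. This preserves (b). If the displacements tend to zero with $n$ fixed, the new function and its reciprocal converge to the old ones locally uniformly away from their respective poles, and the logarithmic derivative converges uniformly on $D$. So (a) and (c) persist if the displacements decay quickly enough in $n$.
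\end{proof}

From now on $X^n$ denotes the curves that Proposition \ref{Model} attaches to $F^n$, and $K_n$ denotes their kernel (\ref{EMker}).

\subsection{Proofs of Lemma \ref{WellDef} and Theorem \ref{T1}}\label{Section4.2}

\begin{proposition}\label{KerConv}
Fix $s,t \in \mathbb{R}$, $\alpha < \underline{a}$ and $\beta > \underline{b}$. Then the integrals defining $K^{F^{\infty}}(s,x;t,y)$ converge absolutely, and $K_n(s,x;t,y) \to K^{F^{\infty}}(s,x;t,y)$ locally uniformly in $(x,y)$.
\end{proposition}
\begin{proof}
Restrict $x,y$ to a compact set. Since $h = n^2 - c^+$ and $T = n/2$, Lemma \ref{Approx}(b) shows that (\ref{Range}) holds for large $n$. Then $K_n = K^{F^n}$, and only the double integral in (\ref{KF}) depends on $n$.

Each ray of the two contours has the form $z = \theta + r\nu$, where $\theta \in \{\alpha,\beta\}$ and $\nu^4 = -1$. Since $\Real \nu^2 = 0$ and $\nu^3 = -\bar{\nu}$, we have $\Real(\nu z) = \theta \Real \nu$ and $\Real(\nu z^2) = (\theta^2 - r^2)\Real \nu$. So for large $r$, equation (\ref{LogDer}) gives
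\[
\frac{d}{dr} \log \big|e^{-xz}F^n_s(z)\big| = -\Real \nu \cdot \frac{r^2 - \theta^2 + \theta|z|^2/n}{|1 - z/n|^2} + O(1),
\]
and the same holds with $(t,y)$ in place of $(s,x)$. For large $r$ and $n$ the numerator is at least $r^2/2$ and the denominator is at most $(1 + 2r/n)^2$, so the fraction is at least $\min(r,n)^2/18$. Moreover, $\Real \nu$ equals $2^{-1/2}$ on $\Gamma_{\alpha}^+$ and $-2^{-1/2}$ on $\Gamma_{\beta}^-$. Hence there is an $r_0$ such that, for $r,n \geq r_0$, the derivative is at most $-1$ on $\Gamma_{\alpha}^+$ and at least $1$ on $\Gamma_{\beta}^-$. Using Lemma \ref{Approx}(a) for $r \leq r_0$, we conclude that for large $n$
\[
\left| \frac{e^{-xz}F_s^n(z)}{e^{-yw}F_t^n(w)} \cdot \frac{1}{z - w} \right| \leq \frac{Ce^{-|z| - |w|}}{|z - w|} \qquad \mbox{on } \Gamma_{\alpha}^+ \times \Gamma_{\beta}^-.
\]
The right side is integrable. By Lemma \ref{Approx}(a) the integrands converge pointwise, uniformly in $x,y$, and dominated convergence completes the proof.
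\end{proof}

\begin{proof}[Proofs of Lemma \ref{WellDef} and Theorem \ref{T1}]
The kernels $K_n$ are continuous in $(x,y)$, and their definition (\ref{EMker}) does not involve $\alpha$ or $\beta$. By Proposition \ref{KerConv}, their limit $K^{F^{\infty}}$ is continuous and independent of $\alpha, \beta$, and its integrals converge absolutely. In view of (\ref{Gauge}), this is Lemma \ref{WellDef}.

By Lemma \ref{PPConv} the point processes $\sum_{t \in \mathcal{A}} \sum_i \delta_{(t,X_i^n(t))}$ converge to a determinantal point process with kernel $K^{F^{\infty}}$. Its image under $(t,x) \mapsto (t,x + t^2)$ is the process required in Theorem \ref{T1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tail estimates}\label{Section5}
In this section we assume (\ref{Fin}), fix $t \in \mathbb{R}$, and write $S_n(u) = \sum_i e^{uX_i^n(t)}$. We estimate the mean and variance of $S_n(u)$ in Section \ref{Section5.1} and deduce tightness in Section \ref{Section5.2}.

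\subsection{Moment estimates}\label{Section5.1}

\begin{lemma}\label{MomAsym}
There is a $u_0 > 0$ such that the limits $m(u) = \lim_n \mathbb{E}\, S_n(u)$ and $v(u) = \lim_n \Var S_n(u)$ exist and are finite for $0 < u \leq u_0$. As $u \downarrow 0$,
\[
m(u) \sim \frac{u^{-3/2}}{2\sqrt{\pi}} \qquad \mbox{and} \qquad v(u) = O(u^{-1}).
\]
\end{lemma}
\begin{proof}
Let $I$ be as in Lemma \ref{Approx}(b). Fix $\theta < \theta'$ in its interior, and choose $u_0 \in (0, (\theta' - \theta)/2)$ with $\theta - u_0 \in I$. Then Lemma \ref{MomLem} applies for all $u \leq u_0$ and large $n$, with $H_n(z) = F_t^n(z)/F_t^n(z-u)$.

\step{1} We claim that there are $C, \varepsilon > 0$ such that for large $n$
\begin{equation}\label{ReBound}
\Real\, (\log F_t^n)'(z) \leq C - \varepsilon r \min(r,n) \qquad \mbox{for all } z \in I + re^{\pm\pi\im/3}, \ r \geq 0.
\end{equation}
For large $r$ we have $\Real z^2 \leq -r^2/4$, $|z|^2 \Real z \geq r^3/4$ and $|z| \leq 2r$. So (\ref{LogDer}) bounds the left side by
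\[
-\frac{r^2(1 + r/n)}{4(1 + 2r/n)^2} + O(r) \leq -\frac{r\min(r,n)}{32} + O(r).
\]
This proves (\ref{ReBound}) when $r,n \geq r_0$ for a suitable $r_0$. The points with $r \leq r_0$ form a compact set on which $\Phi$ is holomorphic and nonzero. There the left side is bounded, by Lemma \ref{Approx}(a).

\step{2} Integrating (\ref{ReBound}) from $z - u$ to $z$ gives $|H_n(z)| \leq e^{u(C - \varepsilon r\min(r,n))}$ on $\Lambda_{\theta}$ and $\Lambda_{\theta'}$, where $r$ is the distance to the vertex. The denominator $(z - z')^2 - u^2$ in (\ref{Moments}) is bounded away from zero, uniformly in $u \leq u_0$. By dominated convergence, $m(u)$ and $v(u)$ exist and are given by (\ref{Moments}) with $H$ replaced by
\[
H_{\infty}(z) = F_t^{\infty}(z)/F_t^{\infty}(z-u), \qquad \mbox{which satisfies} \quad |H_{\infty}(z)| \leq e^{u(C - \varepsilon r^2)}.
\]
The integral of $|H_{\infty}|$ over either contour is therefore $O(u^{-1/2})$, and so $v(u) = O(u^{-1})$.

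For the mean we substitute $z = \theta + \zeta/\sqrt{u}$ with $\zeta \in \Lambda_0$. Letting $n \to \infty$ in (\ref{LogDer}) shows that $(\log F_t^{\infty})'(z) = z^2 + O(|z|)$ on $D$. Hence $H_{\infty}(z) \to e^{\zeta^2}$ as $u \downarrow 0$ for each $\zeta \neq 0$, while $|H_{\infty}(z)| \leq e^{u_0C - \varepsilon|\zeta|^2}$. By dominated convergence,
\[
u^{3/2}m(u) \longrightarrow \frac{1}{2\pi\im} \int_{\Lambda_0} e^{\zeta^2}\, d\zeta = \frac{1}{2\pi} \int_{\mathbb{R}} e^{-y^2}\, dy = \frac{1}{2\sqrt{\pi}}. \qedhere
\]
\end{proof}

\subsection{Establishing tightness}\label{Section5.2}

\begin{proposition}\label{Tight}
For every $k \geq 1$ the sequence $\{X_k^n(t)\}_n$ is tight.
\end{proposition}
\begin{proof}
Fix $\eta > 0$. We make three choices in turn, using Lemma \ref{MomAsym} each time. Since $e^{u_0X_1^n(t)} \leq S_n(u_0)$, Markov's inequality provides $A > 0$ with
\[
\limsup_{n \to \infty} \mathbb{P}(X_1^n(t) > A) \leq \eta.
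\]
Next choose $u \leq \min(u_0, 1/A)$ so small that $m(u) \geq 6k$ and $4v(u)/m(u)^2 \leq \eta$. Chebyshev's inequality gives
\[
\limsup_{n \to \infty} \mathbb{P}(S_n(u) \leq 3k) \leq \eta.
\]
Finally, by Markov's inequality there is a $B > 0$ with
\[
\limsup_{n \to \infty} \mathbb{P}(S_n(u/2) > B) \leq \eta.
\]
Suppose that none of these three events occurs. Each of the first $k-1$ terms of $S_n(u)$ is then at most $e^{uA} \leq 3$, and $e^{uX_i^n(t)} \leq e^{uX_k^n(t)/2}e^{uX_i^n(t)/2}$ for $i \geq k$. Therefore
\[
3k < S_n(u) \leq 3(k-1) + Be^{uX_k^n(t)/2},
\]
and so $(2/u)\log(3/B) < X_k^n(t) \leq A$. This holds with probability at least $1 - 4\eta$ for large $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of line ensembles}\label{Section6}
It remains to combine the preceding results.

\begin{proof}[Proof of Theorem \ref{T2}]
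By Proposition \ref{Model}, $\mathcal{L}^n = X^n/\sqrt{2}$ is a non-intersecting line ensemble with the Brownian Gibbs property. It has at least $n^3$ curves and is defined on $[-n/2,n/2]$. Fix a finite $\mathcal{A} \subset \mathbb{R}$. Propositions \ref{KerConv} and \ref{Tight} verify the hypotheses of Lemma \ref{OrdConv}. So $(X_i^n(t))_{i \geq 1, t \in \mathcal{A}}$ converges in the finite-dimensional sense to a strictly ordered array, whose points form a determinantal point process with kernel $K^{F^{\infty}}$.

Proposition \ref{CH} now provides a non-intersecting line ensemble $\mathcal{L}^{a,b,c}$ on $\mathbb{R}$ with the Brownian Gibbs property, such that $\sqrt{2}\,\mathcal{L}^{a,b,c}$ has these finite-dimensional distributions. Part (2) of the theorem follows from (\ref{Gauge}). Almost surely the curves are strictly ordered at all times and tend to $-\infty$ as $i \to \infty$. On the exceptional null event we redefine $\mathcal{L}_i^{a,b,c} \equiv -i$, which leaves the law unchanged and gives part (1).
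\end{proof}

\end{document}
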